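\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Cournot-Nash equilibria and the Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
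Blanchet and Carlier showed that a game with a continuum of players, quadratic transport cost, congestion and convex interactions has exactly one Cournot-Nash equilibrium, and that it is characterised by the minimisation of an energy. We give a shorter proof. One equilibrium is obtained as a fixed point of an explicit map, and one inequality shows that every equilibrium is a strict minimiser. The hidden convexity behind this inequality is proved from the Brunn-Minkowski inequality for convex bodies. The argument involves no Jacobian, no second derivative and no a priori bound on minimisers.
\end{abstract}

\noindent\textbf{Keywords:} Cournot-Nash equilibria, optimal transport, congestion, Brunn-Minkowski inequality, convexity along generalised geodesics.

\section{Introduction}

Models with a continuum of players go back to \citet{Aumann} and \citet{Schmeidler}, and \citet{MasColell} recast their equilibria as joint distributions of types and actions. In this generality one can expect little beyond existence. Even existence is delicate under congestion, that is, when the cost of an action depends on the density of the players who choose it.

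\citet{BC} found a class of congested games for which much more is true. Types are distributed according to $\mu$ and, when actions are distributed according to $\nu$, a player of type $x$ pays for the action $y$ the amount
\[
\frac12|x-y|^2+f(\nu(y))+v(y)+\int\phi(y,z)\dd\nu(z).
\]
Their main result (Theorem~4.3 there; we use the numbering of the arXiv version) states that, under suitable convexity assumptions, equilibria correspond exactly to the minimisers of an energy $\J_\mu$. Moreover the equilibrium is unique and pure, and its action distribution has a continuous density. Our aim is to prove this theorem more simply.

The original proof, which is the only one we know of, has two halves. The first shows that minimisers exist and are equilibria. It combines the direct method, a differentiability formula for the transport cost, and two perturbation arguments which bound a minimiser from above and from below. The second shows that equilibria are minimisers. It starts from the regularity of equilibria, and controls a second-order remainder by a Wasserstein estimate which requires $\phi\in\C^{1,1}$. For its key point, the convexity of the congestion energy along generalised geodesics, it quotes \citet[Proposition~9.3.9]{AGS}. That result, like the displacement convexity of \citet{McCann}, rests on the almost everywhere Jacobian equation for non-smooth transport maps.

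We remove the first half. Once every equilibrium is known to be a strict minimiser, it suffices to exhibit one equilibrium, and this takes a few lines with Schauder's theorem. In the second half we apply the definition of equilibrium directly to a deviation of the whole population, so that no regularity is needed and no remainder appears. We also prove the convexity of the congestion energy instead of quoting it. With finitely many types, each type occupies a convex cell of actions, and the required inequality follows from the Brunn-Minkowski inequality, cell by cell. The compactness lemma used for existence then lets us pass to the limit.

Several of these ideas have precedents. Comparing an equilibrium with a competitor along a generalised geodesic, through the tangent inequality for the congestion term, is the strategy of \citet{BC}; see also \citet{BMS} for a related spatial model. The use of Brunn-Minkowski on the cells of a finitely supported measure is due to \citet[Sections~2 and~3]{BCMO}, who designed a convex numerical scheme with it. We add Jensen's inequality and a limit to recover the continuous statement. In metric measure spaces, \citet{MPR} derive displacement convexity from a strengthened Brunn-Minkowski inequality by means of step measures. Finally, \citet{BC2} already use Schauder's theorem for congestion of power type. Their map is defined by an auxiliary minimisation, whose optimality condition is then needed, whereas ours is given by a formula.

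Section~\ref{model} describes the game. Section~\ref{fixed} constructs an equilibrium, Section~\ref{hidden} contains the convexity argument and the theorem, and Section~\ref{concl} shows that Schauder's theorem can also be avoided. Appendix~\ref{tool} states the classical facts we rely on, and Appendix~\ref{proofs} contains the proofs.

\section{The equilibrium model}\label{model}

We write $|A|$ for the Lebesgue measure of a set $A$ and identify an absolutely continuous measure with its density. Spaces of probability measures carry the weak-$*$ topology. Our assumptions are the following:
\begin{itemize}
\item $X=Y=\overline\Omega$, where $\Omega\subset\R^d$ is open, bounded and convex, and $c(x,y)=\frac12|x-y|^2$;
\item $\mu\in\PP(X)$ has a density which is positive a.e.\ in $\Omega$;
\item $f:(0,+\infty)\to\R$ is continuous, strictly increasing and integrable near $0$, and satisfies Inada's condition $f(0^+)=-\infty$, $f(+\infty)=+\infty$; we set $f(0)=-\infty$;
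\item $F(s):=\int_0^s f$ satisfies McCann's condition:
\begin{equation}\label{mccann}
H(r):=r^dF(r^{-d})\quad\text{is convex and non-increasing on }(0,+\infty);
\end{equation}
\item $v:\Omega\to\R$ is convex, and $\phi:Y\times Y\to\R$ is convex, symmetric and Lipschitz.
\end{itemize}
These cover the assumptions of \citet[Section~4.2]{BC}, where $\phi$ is in addition $\C^{1,1}$ and $v$ is tacitly continuous on $Y$. Note that $F$ is strictly convex and superlinear, that $F(s)\le sf(s)$ for $s>0$, and that $F$ and $v$ are bounded from below. Set
\[
\I[\nu](y):=\int_Y\phi(y,z)\dd\nu(z),\qquad \V[\nu]:=f(\nu)+v+\I[\nu].
\]

\begin{defi}[Cournot-Nash equilibrium]
Let $\gamma\in\PP(X\times Y)$ have marginals $\mu$ and $\nu$. We call $\gamma$ an \emph{equilibrium} if $\nu$ is absolutely continuous, $\V[\nu]\in L^1(\nu)$ and, for some $\varphi\in\C(X)$,
\begin{equation}\label{equi}
c(x,y)+\V[\nu](y)\ge\varphi(x)\quad\text{for all $x$ and a.e.\ $y$, with equality $\gamma$-a.e.}
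\end{equation}
It is \emph{pure} if $\gamma=(\id,T)_\#\mu$ for some Borel map $T$.
\end{defi}

Let $\Pi(\mu,\nu)$ be the set of plans with marginals $\mu$ and $\nu$. We denote by $\frac12\W_2^2(\mu,\nu)$ the minimum of $\int c\dd\gamma$ over this set and by $\Pi_o(\mu,\nu)$ the set of optimal plans. By Brenier's theorem, $\Pi_o(\mu,\nu)$ has the single element $(\id,T_\nu)_\#\mu$, where $T_\nu=\nabla u_\nu$ and $u_\nu$ is convex. Appendix~\ref{tool} fixes the normalisation of $u_\nu$ and defines its conjugate $u_\nu^*$. The energy of the game is
\[
\J_\mu[\nu]:=\frac12\W_2^2(\mu,\nu)+\F[\nu]+\int_Y v\dd\nu+\frac12\iint_{Y^2}\phi\dd\nu\dd\nu,
\qquad \F[\nu]:=\int_YF(\nu(y))\dd y,
\]
with $\F[\nu]=\J_\mu[\nu]=+\infty$ if $\nu$ has no density.

\section{A fixed-point approach}\label{fixed}

In equilibrium, $\V[\nu]$ should equal $u_\nu^*-\frac12|\cdot|^2$ up to a constant. By Inada's condition, $f^{-1}$ is an increasing homeomorphism from $\R$ onto $(0,+\infty)$, so this relation can be solved for the density. For $\nu\in\PP(Y)$ we therefore define
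\begin{equation}\label{defG}
h_\nu:=u_\nu^*-\frac12|\cdot|^2-\I[\nu]\in\C(Y),\qquad
\G[\nu]:=f^{-1}\big(M_\nu+h_\nu-v\big),
\end{equation}
where the constant $M_\nu$ is chosen so that $\G[\nu]$ has mass one. There is exactly one such constant: since $h_\nu-v$ is bounded from above, the mass is finite, and it increases continuously and strictly from $0$ to $+\infty$ with the constant.

\begin{prop}[Fixed points are equilibria]\label{exist}
The map $\G$ has a fixed point in $\PP(Y)$. For any fixed point $\nu$, the plan $(\id,T_\nu)_\#\mu$ is an equilibrium.
\end{prop}

The proof is in Appendix~\ref{pexist}. By \eqref{defG}, a fixed point has a positive continuous density.

\section{Hidden convexity and uniqueness}\label{hidden}

Given $\nu_0,\nu_1\in\PP(Y)$ and $t\in(0,1)$, write $T_0:=T_{\nu_0}$, $T_1:=T_{\nu_1}$ and
\begin{equation}\label{geod}
T_t:=(1-t)T_0+tT_1,\qquad \nu_t:={T_t}_\#\mu.
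\end{equation}
This is the generalised geodesic with base $\mu$ of \citet{AGS}. The next lemma is the known result mentioned in the introduction. We prove it from the Brunn-Minkowski inequality in Appendix~\ref{pconv}.

\begin{lem}[Convexity of the congestion energy]\label{conv}
If $\F[\nu_0]$ and $\F[\nu_1]$ are finite, then $\F[\nu_t]\le(1-t)\F[\nu_0]+t\F[\nu_1]$. In particular $\nu_t$ has a density.
\end{lem}

In equilibrium nobody gains by deviating from $T_0(x)$ to $T_t(x)$. Averaging over types and letting $t\to0$ gives the following inequality (see Appendix~\ref{pstrict}).

\begin{prop}[Equilibria are strict minimisers]\label{strict}
Let $\gamma$ be an equilibrium with second marginal $\nu$. Then $\gamma\in\Pi_o(\mu,\nu)$, $\J_\mu[\nu]$ is finite, and
\begin{equation}\label{gap}
\J_\mu[\rho]\ge\J_\mu[\nu]+\frac12\int_X|T_\rho-T_\nu|^2\dd\mu\qquad\text{for every }\rho\in\PP(Y).
\end{equation}
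\end{prop}

The two propositions give the theorem of Blanchet and Carlier at once.

\begin{thm}[Characterisation, uniqueness and regularity of the equilibrium]\label{main}
Under the assumptions of Section~\ref{model}, a plan $\gamma\in\Pi(\mu,\nu)$ is an equilibrium if and only if $\nu$ minimises $\J_\mu$ and $\gamma\in\Pi_o(\mu,\nu)$. There is exactly one equilibrium, and it is pure. Its second marginal has a density which is positive and continuous on $\Omega$, and on all of $Y$ when $v$ is continuous on $Y$.
\end{thm}

\begin{proof}
Proposition~\ref{exist} gives a pure equilibrium $\bar\gamma$ whose second marginal $\bar\nu=\G[\bar\nu]$ has the stated regularity. By \eqref{gap}, $\bar\nu$ is the only minimiser of $\J_\mu$, and by Brenier's theorem $\Pi_o(\mu,\bar\nu)=\{\bar\gamma\}$. So the right-hand side of the equivalence holds for $\bar\gamma$ and for no other plan. By Proposition~\ref{strict}, it holds for every equilibrium.
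\end{proof}

\section{Concluding remarks}\label{concl}

The proof of Theorem~\ref{main} does not depend on this section. We show here that Schauder's theorem is only a convenience: every minimiser of $\J_\mu$ is a fixed point of $\G$.

Minimisers exist. Indeed $\J_\mu$ is finite at the uniform density on a small ball, and it is lower semi-continuous on the compact set $\PP(Y)$, as one sees by extending $v$ to $\partial\Omega$ by lower limits. Let $\nu$ be a minimiser, $\rho:=\G[\nu]$ and $\nu_\eps:=(1-\eps)\nu+\eps\rho$. We have $\J_\mu[\rho]<+\infty$ because $F(\rho)+v\rho\le(M_\nu+h_\nu)\rho$. Inequality \eqref{young} below, with $u=u_{\nu_\eps}$, gives
\[
\frac12\W_2^2(\mu,\nu_\eps)-\frac12\W_2^2(\mu,\nu)\le\eps\int_Y\Big(\frac12|y|^2-u^*_{\nu_\eps}(y)\Big)\dd(\rho-\nu)(y).
\]
Divide $0\le\J_\mu[\nu_\eps]-\J_\mu[\nu]$ by $\eps$ and let $\eps\to0$. By the convexity of $F$ and Lemma~\ref{stab},
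\[
0\le\F[\rho]-\F[\nu]+\int_Y(v-h_\nu)\dd(\rho-\nu)=\int_Y\big[F(\rho)+f(\rho)(\nu-\rho)-F(\nu)\big]\dd y.
\]
The last integrand is negative wherever $\nu\ne\rho$, hence $\nu=\rho$.

This single comparison replaces the perturbation arguments of \citet[Lemma~3.7]{BC}. It uses neither \eqref{mccann} nor the convexity of $\phi$, so it also shows, for the quadratic cost, that minimisers are equilibria without these two assumptions. The competitor $\G[\nu]$ is analogous to the Gibbs distribution used for mean-field Langevin dynamics by \citet{NWS} and \citet{Chizat}.

\appendix

\section{Tools from optimal transport and convexity}\label{tool}

\subsection*{Convex potentials}

Fix $a\in\Omega$ and $R:=\max_{y\in Y}|y|$. Let $\K$ be the set of convex $R$-Lipschitz functions on $X$ that vanish at $a$. It is convex and, by Ascoli's theorem, compact in $\C(X)$. For $u\in\K$, $x\in X$ and $y\in Y$, set
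\begin{align*}
u^*(y)&:=\max_{x'\in X}\{x'\cdot y-u(x')\},\\
\partial u(x)&:=\{y\in Y:\ u(x')\ge u(x)+y\cdot(x'-x)\text{ for all }x'\in X\}.
\end{align*}
The map $u\mapsto u^*$ is $1$-Lipschitz for the uniform norm, the sets $\partial u(x)$ are compact and convex, and
\begin{equation}\label{young}
c(x,y)\ge\Big(\frac12|x|^2-u(x)\Big)+\Big(\frac12|y|^2-u^*(y)\Big),\quad\text{with equality if and only if }y\in\partial u(x).
\end{equation}
We say that $u$ \emph{sends} $\alpha\in\PP(X)$ to $\beta\in\PP(Y)$ if some plan in $\Pi(\alpha,\beta)$ is carried by $\{(x,y):y\in\partial u(x)\}$. By \eqref{young}, such a plan is optimal.

\begin{thm}[\citealp{Brenier}; see {\citealp[Theorems~2.9 and~2.12]{Villani}}]
For all $\alpha\in\PP(X)$ and $\beta\in\PP(Y)$, some $u\in\K$ sends $\alpha$ to $\beta$.\footnote{The convex potential can be taken of the form $x\mapsto\max_{y\in Y}\{x\cdot y-w(y)\}$, which gives the Lipschitz bound.} If $\alpha$ has a density, the optimal plan is unique.
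\end{thm}

Suppose that $u$ sends $\mu$ to $\nu$. Since $u$ is differentiable a.e., the optimal plan is $(\id,\nabla u)_\#\mu$. As $\mu>0$, this determines $\nabla u$ a.e.\ in the connected set $\Omega$. Hence exactly one element of $\K$ sends $\mu$ to $\nu$, and this is the function we call $u_\nu$.

The next lemma is standard. A similar compactness argument appears in \citet[Lemma~A.1]{BC}.

\begin{lem}[Stability]\label{stab}
Let $\mu_n\to\mu$ in $\PP(X)$, and let $u_n\in\K$ send $\mu_n$ to $\nu_n$.
\begin{itemize}
\item[(i)] If $\nu_n\to\nu$, then $u_n\to u_\nu$ uniformly.
\item[(ii)] If $u_n\to u$ uniformly, then $\nu_n\to(\nabla u)_\#\mu$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\gamma_n\in\Pi(\mu_n,\nu_n)$ with $\int[u_n(x)+u_n^*(y)-x\cdot y]\dd\gamma_n=0$. Every subsequence has a further subsequence along which $u_n$, $\nu_n$ and $\gamma_n$ converge, say to $u$, $\nu$ and $\gamma\in\Pi(\mu,\nu)$. The integrands converge uniformly, so the non-negative function $u(x)+u^*(y)-x\cdot y$ vanishes $\gamma$-a.e. Thus $u$ sends $\mu$ to $\nu$, which gives $u=u_\nu$ and $\nu=(\nabla u)_\#\mu$. Each of the limits $u$ and $\nu$ determines the other, and both claims follow.
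\end{proof}

\subsection*{Three classical facts}

\begin{itemize}
\item \emph{Schauder-Tychonoff theorem} \citep[Corollary~17.56]{AB}. A continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point.
\item \emph{Brunn-Minkowski inequality} \citep{Gardner}. For non-empty compact convex sets $A,B\subset\R^d$ and $t\in(0,1)$, one has $|(1-t)A+tB|^{1/d}\ge(1-t)|A|^{1/d}+t|B|^{1/d}$.
\item \emph{Lower semi-continuity} \citep[Theorem~2.34]{AFP}. If $F$ is continuous, convex and superlinear on $[0,+\infty)$, then $\F$ is weak-$*$ lower semi-continuous on $\PP(Y)$.
\end{itemize}

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Proposition~\ref{exist}}\label{pexist}

Let $\nu_n\to\nu$. Then $h_{\nu_n}\to h_\nu$ uniformly, by Lemma~\ref{stab}(i) and the uniform continuity of $\phi$. Moreover $|M_{\nu_n}-M_\nu|\le\|h_{\nu_n}-h_\nu\|_\infty$, for otherwise one of the probability densities $\G[\nu_n]$ and $\G[\nu]$ would exceed the other everywhere. So $\G[\nu_n]\to\G[\nu]$ pointwise and boundedly. Thus $\G$ is a continuous self-map of $\PP(Y)$, and it has a fixed point.

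If $\nu=\G[\nu]$, then $\V[\nu]=M_\nu+u_\nu^*-\frac12|\cdot|^2$, which is bounded. By \eqref{young}, the plan $(\id,T_\nu)_\#\mu$ satisfies \eqref{equi} with $\varphi=M_\nu+\frac12|\cdot|^2-u_\nu$. \qed

\subsection{Proof of Lemma~\ref{conv}}\label{pconv}

First replace $\mu$ by a finite sum $\alpha=\sum_im_i\delta_{x_i}\in\PP(X)$, with distinct $x_i$ and $m_i>0$. Let $u_0,u_1\in\K$ send $\alpha$ to $\nu_0,\nu_1$, set $u_t:=(1-t)u_0+tu_1$, and consider the convex cells
\[
A_i^0:=\partial u_0(x_i),\qquad A_i^1:=\partial u_1(x_i),\qquad A_i^t:=(1-t)A_i^0+tA_i^1\subset\partial u_t(x_i).
\]
For any $u\in\K$ and $i\ne j$, the set $\partial u(x_i)\cap\partial u(x_j)$ lies in the hyperplane $\{y:\ y\cdot(x_i-x_j)=u(x_i)-u(x_j)\}$. So each of the three families of cells is disjoint up to null sets. For $k=0,1$ we have $\nu_k(A_i^k)\ge m_i$, and $\sum_im_i=1$. Hence $\nu_k(A_i^k)=m_i$, the cells $A_i^k$ carry $\nu_k$, and all cells have positive volume.

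Spread the mass $m_i$ uniformly over $A_i^t$:
\[
\sigma:=\sum_i\frac{m_i}{|A_i^t|}\mathbf 1_{A_i^t}.
\]
Then $u_t$ sends $\alpha$ to $\sigma$. Put $r_i^s:=(|A_i^s|/m_i)^{1/d}$ for $s\in\{0,t,1\}$, so that $|A_i^s|\,F(m_i/|A_i^s|)=m_iH(r_i^s)$. The Brunn-Minkowski inequality gives $r_i^t\ge(1-t)r_i^0+tr_i^1$, and Jensen's inequality gives $m_iH(r_i^k)\le\int_{A_i^k}F(\nu_k)\dd y$ for $k=0,1$. By \eqref{mccann} and $F(0)=0$,
\begin{equation}\label{discrete}
\F[\sigma]=\sum_im_iH(r_i^t)\le\sum_im_i\big[(1-t)H(r_i^0)+tH(r_i^1)\big]\le(1-t)\F[\nu_0]+t\F[\nu_1].
\end{equation}

Now let $\alpha$ run through a sequence converging to $\mu$. By Lemma~\ref{stab}(i), $u_t$ converges to $(1-t)u_{\nu_0}+tu_{\nu_1}$, whose gradient is $T_t$ a.e. By Lemma~\ref{stab}(ii), $\sigma$ converges to $\nu_t$. The result follows from \eqref{discrete} and the lower semi-continuity of $\F$. \qed

\subsection{Proof of Proposition~\ref{strict}}\label{pstrict}

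By continuity in $x$, the null set in \eqref{equi} can be taken independent of $x$. In particular $\V[\nu]$ is essentially bounded from below, so $\nu>0$ a.e. Integrating \eqref{equi}, we obtain
\begin{equation}\label{deviation}
\int c\dd\eta+\int_Y\V[\nu]\dd\sigma\ \ge\ \int_X\varphi\dd\mu\ =\ \int c\dd\gamma+\int_Y\V[\nu]\dd\nu
\end{equation}
for every density $\sigma\in\PP(Y)$ and every $\eta\in\Pi(\mu,\sigma)$. The choice $\sigma=\nu$ shows that $\gamma$ is optimal, so $\gamma=(\id,T_\nu)_\#\mu$. Also $\J_\mu[\nu]$ is finite, since $F(\nu)+v\nu\le(\V[\nu]-\I[\nu])\nu\in L^1$.

To prove \eqref{gap} we may assume that $\J_\mu[\rho]$ is finite. Use the notation \eqref{geod} with $\nu_0=\nu$ and $\nu_1=\rho$, and put $\xi:=T_1-T_0$. By Lemma~\ref{conv}, $\nu_t$ has a density, so \eqref{deviation} applies to $\eta=(\id,T_t)_\#\mu$. Since $f(\nu)(\nu_t-\nu)\le F(\nu_t)-F(\nu)$, it gives
\[
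0\le\int_X\big[c(x,T_t)-c(x,T_0)+v(T_t)-v(T_0)\big]\dd\mu+\F[\nu_t]-\F[\nu]+\int_Y\I[\nu]\dd(\nu_t-\nu).
\]
Let $\A[\rho]:=\frac12\W_2^2(\mu,\rho)+\F[\rho]+\int v\dd\rho$. We use Lemma~\ref{conv}, the convexity of $v$ and the identity $c(x,T_t)=(1-t)c(x,T_0)+tc(x,T_1)-\frac12t(1-t)|\xi|^2$. After division by $t$, this yields
\begin{equation}\label{almost}
\frac{1-t}2\int_X|\xi|^2\dd\mu\le\A[\rho]-\A[\nu]+\iint_{X^2}\frac{\phi(T_0+t\xi,T_0')-\phi(T_0,T_0')}t\dd\mu(x)\dd\mu(x'),
\end{equation}
where a prime denotes evaluation at $x'$.

The function $\phi$ is Lipschitz and $\nu\otimes\nu$ has a density, so $\phi$ is differentiable at $(T_0,T_0')$ for $\mu\otimes\mu$-a.e.\ $(x,x')$. By dominated convergence, the double integral in \eqref{almost} tends as $t\to0$ to
\begin{align*}
\iint_{X^2}\nabla_y\phi(T_0,T_0')\cdot\xi\dd\mu\dd\mu
&=\frac12\iint_{X^2}\nabla\phi(T_0,T_0')\cdot(\xi,\xi')\dd\mu\dd\mu\\
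&\le\frac12\iint_{Y^2}\phi\dd\rho\dd\rho-\frac12\iint_{Y^2}\phi\dd\nu\dd\nu.
\end{align*}
Here the equality uses the symmetry of $\phi$ and the inequality its convexity. Letting $t\to0$ in \eqref{almost} therefore gives \eqref{gap}. \qed

\end{document}
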